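\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,setspace}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\title{Renegotiation with Common Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study repeated renegotiation of a contract when the agent's private type affects the principal's cost. With two types and private values, all equilibria are known to become efficient as the risk of breakdown vanishes. I determine when this Coase conjecture survives common values. Under adverse selection, with efficient quantities increasing in the type, the principal's equilibrium profit is unique, and the conjecture holds if and only if the efficient menu is at least as profitable as the best pooling contract. Otherwise, every equilibrium stalls at a distorted contract. Under advantageous selection, however slight, the conjecture fails at every prior: no trade is an equilibrium outcome, and so is every profit between zero and the commitment profit.
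\end{abstract}

\section{Introduction}

A principal who screens an agent distorts the contract of one type to reduce the rent of another. Once the agent has chosen, both parties can gain by removing the distortion. If they can keep renegotiating, the logic of \citet{coase} suggests that no distortion survives. \citet{strulovici} proves this for an agent with two types: as the probability of a breakdown between offers goes to zero, every equilibrium converges to efficient separating contracts.

That theorem assumes private values, so the principal's payoff from a contract does not depend on who signs it. The assumption fails in credit, insurance, and labor markets. An eager borrower may be more likely to default, or he may be eager because his project is safe. To my knowledge, it has remained open whether the Coase conjecture holds in Strulovici's game when values are common. This paper answers the question for two types and quasilinear payoffs.

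In the model, a principal sells a divisible good to an agent with high or low willingness to pay. In each round she offers a menu, and he either picks a contract from it or keeps the standing contract. Negotiation then ends with a small probability, in which case the standing contract is executed. Selection is \emph{adverse} if the high type is weakly more costly to serve and \emph{advantageous} if he is less costly.

My first result concerns adverse selection. At every level of friction, all equilibria give the principal the same profit, which solves a one-dimensional recursion. The Coase conjecture holds exactly when the efficient menu earns at least as much as every pooling contract. When a pooling contract earns more, the principal can stop at it, and this makes a distortion credible. Every equilibrium then contains an impasse and wastes an amount of surplus that does not vanish with the friction. This can happen even though the efficient menu is incentive compatible and profitable.

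My second result concerns advantageous selection. One might expect it to help efficiency, because the principal is keener to expand trade with the high type. Instead, the Coase conjecture fails at every prior. Whatever menu she offers, both types can pool on its least profitable option and then collect all the gains from further renegotiation. This threat supports permanent disagreement, and it also supports profits arbitrarily close to the commitment profit. The private-value theorem thus lies on a boundary: it survives a little adverse selection but no advantageous selection.

Section~\ref{sec:discussion} treats adverse selection so severe that the high type's efficient quantity is no larger than the low type's. It also states what the analysis leaves open.

\paragraph{Related literature.}
Renegotiation under asymmetric information was studied by \citet{harttirole}, \citet{dewatripont}, and \citet{laffonttirole}. I use the protocol of \citet{strulovici}, who allows nonseparable preferences and any initial contract but assumes private values. \citet{maestri} obtains limiting efficiency for profit-maximizing equilibria of a repeated screening model. \citet{gretschko} allow common values in a protocol without frictions. They characterize renegotiation-proof states and show that these can be supported in equilibrium. In one class of common-value environments, they find that only efficient states are renegotiation-proof. I keep the friction and ask what holds in all equilibria.

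A second strand studies bargaining with interdependent values \citep{evans,vincent}. For an indivisible good, \citet{deneckere} show that trade alternates between bursts and impasses when static incentive constraints rule out efficiency. With two types, their criterion compares efficient trade with no trade. Here the comparison is with every pooling contract. \citet{gerardi} study irreversible sales of a divisible good that both types should trade in full. In my model, efficient quantities differ across types and earlier agreements can be undone.

The folk theorem differs from that of \citet{ausubel}, which needs the absence of a gap between cost and the lowest value. My construction relies on continuation play that keeps the types from sorting. \citet{delegation} note a related pooling equilibrium in repeated delegation when off-path beliefs are unrestricted.

The proofs adapt several familiar ideas. The standing contract acts as a type-dependent reservation utility, as in \citet{jullien}. Jumping to the efficient menu is the deviation used by \citet{strulovici}. Induction on beliefs comes from \citet{flt} and \citet{gsw}, and bounding extreme equilibrium payoffs by a contraction comes from \citet{shaked}. The existence argument follows \citet{aps}, \citet{simonzame}, and \citet{hrr}.

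\section{Set-up}

\paragraph{Trading environment.}
A principal (she) sells to an agent (he) who privately knows his type $i\in\{L,H\}$. The prior probability of $H$ is $\mu\in(0,1)$. A contract $R=(q,p)$ specifies a quantity $q\in[0,\bar q]$ and a price. It gives the agent $u_i(R)=\theta_iq-p$ and the principal $p-c_i(q)$. Here $\theta_L>0$, and units are chosen so that $\theta_H-\theta_L=1$. Write $u(R)=(u_L(R),u_H(R))$.

Each $c_i$ is twice continuously differentiable, with $c_i(0)=0$ and $c_i''>0$. The surplus $S_i(q)=\theta_iq-c_i(q)$ is maximized at $q_i\in(0,\bar q)$. Except in Section~\ref{sec:severe}, I assume $q_L<q_H$. The loss from quantity $q$ is
\[
K_i(q)=S_i(q_i)-S_i(q).
\]
Fix constants $\kappa>0$ and $\bar K$ such that $\kappa(q-q_i)^2\le K_i(q)\le\bar K$ for all $i$ and $q$.

\paragraph{Selection.}
Selection is \emph{adverse} if $c_H'\ge c_L'$ everywhere. This includes private values, $c_H=c_L$. It is \emph{advantageous} if $c_H'<c_L'$ everywhere. The direction of selection enters through the identity
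\begin{equation}\label{eq:identity}
K_H(q)-K_H(q')+K_L(q')-K_L(q)=q'-q-\int_q^{q'}[c_H'(z)-c_L'(z)]\,dz.
\end{equation}

\paragraph{Negotiation.}
The initial standing contract is no trade, $R_0=(0,0)$. Each round begins with a public, uniformly distributed signal. The principal then offers a possibly empty menu of at most $M\ge2$ contracts. The agent picks one or keeps the standing contract, and his choice becomes the new standing contract. With probability $\eta\in(0,1)$, the game ends and that contract is executed. Otherwise a new round begins. Let $\delta=1-\eta$.

To keep payoffs finite, an offered price may differ from the standing price by at most $\bar p$, where $\bar p\ge(\theta_H+1)\bar q+2\bar K$. All offers used in the proofs respect this bound. The public signal and the bound $M$ serve only to prove existence.

I study perfect Bayesian equilibria. Both players may randomize. At every history, the belief is updated by Bayes' rule whenever possible and is unaffected by the signal and the principal's offer. There is no other restriction on beliefs or strategies.

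\paragraph{Benchmarks.}
The most profitable efficient menu gives the low type zero and the high type the rent $q_L$. A pooling contract sells one quantity $q$ at price $\theta_Lq$. With commitment, the principal would distort only the low type's quantity. The corresponding profits are
\begin{align*}
\Pi^e&=(1-\mu)S_L(q_L)+\mu[S_H(q_H)-q_L],\\
\Pi^p&=\max_q\,\{(1-\mu)S_L(q)+\mu[S_H(q)-q]\},\\
\Pi^c&=\max_q\,\{(1-\mu)S_L(q)+\mu[S_H(q_H)-q]\}.
\end{align*}

\begin{definition}[Coase conjecture]
The Coase conjecture holds at $\mu$ if, as $\eta\to0$, the expected loss of surplus converges to zero and profit converges to $\Pi^e$, uniformly over equilibria.
\end{definition}

\subsection{Preliminary analysis}

\paragraph{The standing contract.}
A \emph{state} consists of a standing contract $R=(q,p)$ and a belief $\nu=(\nu_L,\nu_H)$. Continuation play after any history is an equilibrium from the current state. In such an equilibrium, let $U_i$ be type $i$'s payoff and $\Lambda_i$ his expected value of $K_i$ at the executed contract. The principal's profit falls short of the first-best surplus by
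\[
B=\sum_i\nu_i(U_i+\Lambda_i).
\]
She minimizes this \emph{shortfall}. Either party can keep $R$ in force forever, so
\begin{equation}\label{eq:hold}
U_i\ge u_i(R),\qquad B\le h(R):=\sum_i\nu_i[u_i(R)+K_i(q)].
\end{equation}

\paragraph{Rent and distortion.}
When $\nu_L>0$, define
\[
\ell=\nu_H/\nu_L,\qquad X=q_L-(U_H-U_L),\qquad \Lambda=\Lambda_L+\ell\Lambda_H.
\]
Thus $\ell$ is the odds of the high type, $X$ is the reduction in his information rent relative to the efficient menu, and $\Lambda$ is the loss per low type. Then
\begin{equation}\label{eq:account}
B/\nu_L=(1+\ell)U_L+\ell q_L-(\ell X-\Lambda).
\end{equation}
The high type can copy the low type's strategy. Writing $\E_L$ for expectation under that strategy and $\tilde q$ for the executed quantity, this and Jensen's inequality give
\begin{equation}\label{eq:mimic}
X\le\E_L[q_L-\tilde q]\le q_L,\qquad \Lambda\ge\kappa X^2\ \text{ whenever }X\ge0.
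\end{equation}

\paragraph{Principal's problem.}
At odds $s$, pooling on quantity $q$ improves on the efficient menu by
\[
g(q,s)=s[q_L-q-K_H(q)]-K_L(q)
\]
per low type. Let $g^*(s)=\max_qg(q,s)$ and $\ell_0=\mu/(1-\mu)$, so that $\Pi^p-\Pi^e=(1-\mu)g^*(\ell_0)$. The function $g^*$ is convex, with $g^*(0)=0$ and slope $-K_H(q_L)<0$ at zero. Hence there is a threshold $\ell^*\in(0,\infty]$ such that $g^*$ is negative on $(0,\ell^*)$, zero at $\ell^*$, and positive above $\ell^*$.

Let $G(s)$ denote a candidate for the principal's equilibrium gain per low type, and write $T_t(s)=G(t)+(s-t)G_+'(t)$ for its right tangent at $t$. Suppose she offers quantity $q$ to the low type and lets enough high types take their efficient contract to lower the odds to $t$. If the continuation reduces the rent by $G_+'(t)$, her gain is
\[
\phi_{q,t}(s)=\eta[s(q_L-q)-K_L(q)-tK_H(q)]+\delta T_t(s).
\]
This suggests the recursion
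\begin{equation}\tag{R}\label{eq:R}
G(s)=\max_{q\in[0,\bar q],\ t\in[0,s]}\phi_{q,t}(s).
\end{equation}

\begin{lemma}\label{lem:G}
Among convex functions on $[0,\infty)$ with $G(0)=0$ and slopes in $[0,q_L]$, exactly one solves \eqref{eq:R}. It satisfies $G(s)>g^*(s)$ for all $s>0$.
\end{lemma}

From now on, $G$ is this solution. It depends on $\eta$.

\section{Renegotiation with common values}

The first theorem shows that under adverse selection, \eqref{eq:R} describes every equilibrium.

\begin{theorem}[Adverse selection]\label{thm:adverse}
Suppose selection is adverse. For every $\eta$, an equilibrium exists, and every equilibrium has the following properties.
\begin{enumerate}
\item Profit is $\Pi^e+(1-\mu)G(\ell_0)$. The low type gets zero, and the high type gets $q_L-X$ for a subgradient $X$ of $G$ at $\ell_0$. After a bounded number of rounds, both types hold their efficient quantities.
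\item If $\Pi^e>\Pi^p$, then $X$, the loss of surplus, and profit in excess of $\Pi^e$ are $O(\eta)$. If $\Pi^e=\Pi^p$, they are $O(\eta\log(1/\eta))$. The constants do not depend on the equilibrium.
\item If $\Pi^e<\Pi^p$, then profit exceeds $\Pi^p$ and the loss of surplus is at least $(1-\mu)\kappa(\Pi^p-\Pi^e)^2/\mu^2$.
\end{enumerate}
In particular, the Coase conjecture holds if and only if $\Pi^e\ge\Pi^p$.
\end{theorem}

A round in which the principal learns almost nothing earns her about the flow profit from pooling. If pooling is worse than the efficient menu, she cannot afford such rounds. The odds then fall quickly, and the low type's distortion ends before it can reduce the rent by much. If pooling is better, she can stop at a pooling contract and earn more than any efficient outcome allows.

The main difficulty is that the agent may refuse an offer in the hope of a generous continuation. The proof shows that the types who refuse cannot all have such hopes, because the principal can secure nearly the same terms against that group in the next round. This argument is combined with an induction on the odds.

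With private values, \eqref{eq:identity} gives $g(q,s)=-sK_H(q_L)-(1+s)K_L(q)$, so $\ell^*=\infty$. Theorem~\ref{thm:adverse} then recovers Strulovici's conclusion for this environment, with a unique profit at every $\eta$ and a linear rate of convergence.

\paragraph{Impasses.}
When the conjecture fails, the distortion takes a particular form. Let $q^*<q_L$ be the best pooling quantity at odds $\ell^*$.

\begin{proposition}[Impasse]\label{prop:impasse}
Suppose selection is adverse and $\Pi^e<\Pi^p$. There is $b>0$ with the following property. For every $\varepsilon>0$ and all sufficiently small $\eta$, in every equilibrium, the low type's path almost surely contains at least $b/\eta$ rounds in which the odds are within $\varepsilon$ of $\ell^*$ and his quantity is within $\varepsilon$ of $q^*$.
\end{proposition}

Here a path is the sequence of play as long as no breakdown occurs. Learning therefore stalls at the belief that makes the principal indifferent between pooling and settling efficiently.

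\paragraph{Advantageous selection.}
Uniqueness disappears as soon as the high type is cheaper to serve.

\begin{theorem}[Advantageous selection]\label{thm:advantageous}
Suppose selection is advantageous, and fix any prior.
\begin{enumerate}
\item For all sufficiently small $\eta$, there is an equilibrium in which no trade ever occurs.
\item For each $\pi\in[0,\Pi^c)$ and all sufficiently small $\eta$, there is an equilibrium with profit $\pi$. No equilibrium has a profit outside $[0,\Pi^c]$.
\end{enumerate}
\end{theorem}

To see why the direction of selection matters, suppose the principal offers an efficient menu. A type who takes the other type's contract can hope to collect the surplus released when it is renegotiated. These amounts are $K_H(q_L)$ and $K_L(q_H)$. The total slack in the two incentive constraints is $q_H-q_L$, and prices determine how it is divided. By \eqref{eq:identity}, the slack covers both amounts under adverse selection, exactly covers them under private values, and falls short under advantageous selection. In the last case, one type can always be drawn to the other's contract.

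The equilibria in Theorem~\ref{thm:advantageous} do not use the public signal. They also need no punitive beliefs: an unexpected choice leaves the belief unchanged.

\paragraph{Quadratic costs.}
Let $\theta_L=2$, $c_L(q)=q^2/2$, and $c_H(q)=q^2/2+\lambda q$, with $\lambda<1$ and $\bar q$ large. Then
\[
\Pi^e-\Pi^p=\tfrac{\mu}{2}\big[(1-\lambda)^2-\mu\lambda^2\big].
\]
The Coase conjecture fails at every prior if $\lambda<0$ and holds at every prior if $0\le\lambda\le1/2$. For $\lambda>1/2$, it holds exactly when $\mu\le(1-\lambda)^2/\lambda^2$. At $\lambda=3/4$, it fails for all $\mu>1/9$, although the efficient menu is profitable at every prior.

\section{Discussion}\label{sec:discussion}

\subsection{Severe adverse selection}\label{sec:severe}

Adverse selection may be strong enough that $q_H\le q_L$. The conjecture then fails regardless of the prior.

\begin{proposition}[Severe adverse selection]\label{prop:severe}
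Suppose $q_H\le q_L$, and fix any prior. There is $\varepsilon>0$ such that, for every $\eta$, some equilibrium loses at least $\varepsilon$ of surplus. If $q_H<q_L$, every equilibrium does.
\end{proposition}

Together with the two theorems, this gives a complete answer when selection is either adverse or advantageous. The Coase conjecture holds if and only if selection is adverse, $q_L<q_H$, and $\Pi^e\ge\Pi^p$.

\subsection{Scope of the results}

The analysis uses two types and quasilinear payoffs, and it does not cover cost differences $c_H'-c_L'$ that change sign. When $\Pi^e<\Pi^p$, the recursion determines profit at each $\eta$, but I do not give a closed form for its limit or for the length of the impasse. When $q_H\le q_L$, I do not characterize the set of equilibrium payoffs.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:G}}

\begin{proof}
The maximum in \eqref{eq:R} is attained because $G_+'$ is upper semicontinuous. I use the equivalent expression
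\begin{equation}\label{eq:phi}
\phi_{q,t}(s)=\eta[g(q,s)+(s-t)K_H(q)]+\delta T_t(s).
\end{equation}

\paragraph{Small odds.}
Let $m(s)=\max_q\{s(q_L-q)-K_L(q)\}$, so $0\le m(s)\le s^2/(4\kappa)$. Put $\hat q=(q_L+q_H)/2$ and
\[
s_0=\tfrac{\eta}{2}\min\{\kappa K_H(\hat q),\,K_L(\hat q)/q_L\}.
\]
For $0\le s\le s_0$, $t\ge0$, $x\le\min\{t/\kappa,q_L\}$, and $k\ge0$,
\begin{equation}\label{eq:small}
\eta[s(q_L-q)-K_L(q)-tK_H(q)]+\delta(sx-k)\le\eta m(s),
\end{equation}
with strict inequality if $t>0$. Indeed, if $q\le\hat q$, then $\delta(sx-k)\le st/\kappa\le\eta tK_H(q)/2$. If $q>\hat q$, the left side is at most $-\eta K_L(\hat q)+sq_L<0$.

Consider a convex function that lies between $0$ and $m$ and has slopes in $[0,q_L]$. Write its right tangent at $t$ as $sx-k$, where $0\le k\le tx$. Evaluating at $s=2\kappa x$ gives $k\ge\kappa x^2$, so $x\le t/\kappa$. By \eqref{eq:small}, the right side of \eqref{eq:R} for this function equals $\eta m$ on $[0,s_0]$, and every maximizer has $t=0$. The function $\eta m$ qualifies. So does any solution, since \eqref{eq:R} implies $G\le\eta m+\delta G$. Hence $\eta m$ solves \eqref{eq:R} on $[0,s_0]$, and every solution agrees with it there.

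\paragraph{Extension.}
Suppose $G$ solves \eqref{eq:R} on $[0,r)$, where $r\ge s_0$, and extend it to $r$ by continuity. Fix $s\in(0,r]$. For $t<s$, we have $G(s)\ge\phi_{q,t}(s)$. Convexity gives $G(s)-T_t(s)=o(s-t)$ as $t\uparrow s$. So \eqref{eq:phi} implies
\[
\eta[G(s)-g(q,s)]\ge\eta(s-t)K_H(q)-o(s-t).
\]
The right side is positive for $t$ near $s$ unless $q=q_H$, and $g(q_H,s)<0$. Thus $G(s)>g^*(s)$.

Choose $\varepsilon\in(0,r)$ such that $g^*+2\varepsilon\bar K<G(r-\varepsilon)$ on $I=[r-\varepsilon,r+\varepsilon]$. For any convex extension, $s\in I$, and $t\in[r-\varepsilon,s]$, equation \eqref{eq:phi} gives $\phi_{q,t}(s)<G(s)$. On $I$, therefore, \eqref{eq:R} is equivalent to
\[
G(s)=\max\{\phi_{q,t}(s):q\in[0,\bar q],\ t\le r-\varepsilon\}.
\]
The right side uses only known values. It is convex in $s$, has slopes at most $q_L$, and agrees with $G$ on $[r-\varepsilon,r)$. It is thus the unique extension to $[0,r+\varepsilon]$. Since every finite $r$ can be passed, the solution extends uniquely to $[0,\infty)$.
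\end{proof}

\subsection{Proof of Theorem~\ref{thm:adverse}}

\begin{proof}
I bound the principal's gain from above and show that she can secure the bound. The two statements are proved together by induction on the odds.

\paragraph{Properties of the recursion.}
Identify a pair $(x,k)$ with the line $s\mapsto sx-k$. Call $\phi_{q,t}$ an \emph{optimal line at $s$} if $(q,t)$ is a maximizer in \eqref{eq:R} at $s$. Every $\phi_{q,t}$ lies below $G$: above $t$ by \eqref{eq:R}, and below $t$ by \eqref{eq:phi} and $g^*\le G$. So an optimal line at $s$ supports $G$ at $s$, and it has $x\in[0,q_L]$ and $k\ge0$. The only maximizer at $s=0$ is $(q_L,0)$, which gives the line $(0,0)=T_0$.

A maximizer $(q,t)$ at $s$ satisfies
\begin{equation}\label{eq:progress}
(s-t)\bar K\ge G(s)-g(q,s),\qquad G_+'(t)\le q_L-q.
\end{equation}
The first inequality follows from \eqref{eq:phi}, and it gives $t<s$ when $s>0$. The second then follows from $T_t(s)\le G(s)$, $g(q,t)\le G(t)$, and
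\[
\phi_{q,t}(s)=T_t(s)+\eta\big[g(q,t)-G(t)+(s-t)(q_L-q-G_+'(t))\big].
\]

\paragraph{Bounds and guarantees.}
Say that the \emph{bound holds at $s$} if $sX-\Lambda\le G(s)$ in every equilibrium from every state with $\nu_L>0$. The actual odds need not equal $s$.

Say that a line $(x,k)$ is \emph{secured at $R$} if
\[
B\le\nu\cdot W+\nu_Lk
\]
for every belief $\nu$, every equilibrium from $(R,\nu)$, and every vector $W\ge u(R)$ with $W_H-W_L=q_L-x$. It is \emph{secured} if this holds at every $R$. A limit of secured lines is secured, as one sees by raising $W$ slightly. In particular, if all optimal lines on $[0,r]$ are secured, so is $T_t$ for every $t<r$.

Three observations will be used repeatedly. First, if $(x,k)$ is secured and an equilibrium with odds $\ell$ has $X\ge x$, then
\begin{equation}\label{eq:compare}
\ell X-\Lambda\ge\ell x-k.
\end{equation}
This follows from \eqref{eq:account} with $W=(U_L,\,U_L+q_L-x)\ge U\ge u(R)$.

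Second, let primes denote the quantity, odds, and continuation values after the first round. The low type's choice is optimal for him and available to the high type, so $X\le\E_L[\eta(q_L-q')+\delta X']$. Counting the high type's losses only after choices that the low type also makes gives, for $s\ge0$,
\begin{equation}\label{eq:onestep}
sX-\Lambda\le\E_L\Big[\eta\big(s(q_L-q')-K_L(q')-\ell'K_H(q')\big)+\delta(sX'-\Lambda')\Big].
\end{equation}

Third, suppose $\nu_L>0$ and the low type picks a contract $Z$ with quantity $q_H$ with positive probability. The posterior then puts positive weight on $L$, and \eqref{eq:hold} bounds his continuation payoff by $u_L(Z)+K_L(q_H)$. By \eqref{eq:identity}, his payoff from $Z$ is at most
\begin{equation}\label{eq:Z}
u_H(Z)-q_L-K_H(q_L).
\end{equation}
This is the only use of adverse selection.

\paragraph{The efficient menu.}
I first show that $(0,0)$ is secured at contracts $R$ with quantity $q_L$. Let $e\ge0$ be the least number such that $B\le\nu\cdot u(R)+\nu_He$ in all equilibria from all such states. By \eqref{eq:hold}, $e\le K_H(q_L)$. Suppose $e>0$, and take $\sigma\in(\delta e,e)$. Let the principal offer only the contract $Z$ with quantity $q_H$ and $u_H(Z)=u_H(R)+\sigma$.

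By \eqref{eq:Z}, the low type keeps $R$. If the high type kept $R$ with positive probability, his continuation payoff would be at least $u_H(R)+\sigma/\delta$. The continuation shortfall would then contradict the definition of $e$. So the types separate, and \eqref{eq:hold} gives $B\le\nu\cdot u(R)+\nu_H\sigma$. This implies $e\le\sigma$, a contradiction.

The bound holds trivially at $s=0$. Lemma~\ref{lem:secure} below, with $r=0$, now shows that $(0,0)$ is secured at every contract.

\paragraph{Induction on the odds.}
If $X'>0$ in \eqref{eq:onestep}, then \eqref{eq:compare} and \eqref{eq:mimic} give $\ell'X'\ge\Lambda'\ge\kappa X'^2$. Hence $X'\le\min\{\ell'/\kappa,q_L\}$ in all cases, and \eqref{eq:small} shows that the bound holds on $[0,s_0]$. All maximizers there have $t=0$, so Lemma~\ref{lem:secure} secures the optimal lines on $[0,s_0]$.

Fix $\bar s>s_0$, and choose $\varepsilon>0$ with $2\varepsilon\bar K\le G-g^*$ on $[s_0,\bar s]$. Suppose the bound holds and the optimal lines are secured on $[0,r]$, where $s_0\le r<\bar s$. Let $r^+=\min\{r+\varepsilon,\bar s\}$ and $s\in(r,r^+]$. Write $\bar G(s)\le sq_L$ for the supremum of $sX-\Lambda$ over all equilibria from states with $\nu_L>0$.

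If $\ell'\ge s-\varepsilon$, the integrand in \eqref{eq:onestep} is at most $\eta[G(s)-\varepsilon\bar K]+\delta\bar G(s)$. If $\ell'<s-\varepsilon$, then $\ell'<r$ and $T_{\ell'}$ is secured. In that case $X'\le G_+'(\ell')$. Otherwise, \eqref{eq:compare} would give $\ell'X'-\Lambda'\ge G(\ell')$, and the bound would fail just above $\ell'$. Consequently,
\begin{equation}\label{eq:child}
sX'-\Lambda'=(s-\ell')X'+\ell'X'-\Lambda'\le T_{\ell'}(s),
\end{equation}
and the integrand is at most $\phi_{q',\ell'}(s)\le G(s)$. Combining the two cases,
\[
\bar G(s)\le\max\{G(s),\ \eta[G(s)-\varepsilon\bar K]+\delta\bar G(s)\},
\]
so $\bar G(s)\le G(s)$. By \eqref{eq:progress}, every maximizer on $[0,r^+]$ has $t<r$. Lemma~\ref{lem:secure} therefore secures the optimal lines on $[0,r^+]$. Finitely many steps reach $\bar s$. Thus the bound holds everywhere and every optimal line is secured.

\paragraph{Payoffs and the path of play.}
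At the initial state, apply an optimal line $(x,k)$ at $\ell_0$ with $W=(0,q_L-x)$. This gives $B/(1-\mu)\le\ell_0q_L-G(\ell_0)$. By \eqref{eq:account}, the bound at $\ell_0$, and $U_L\ge0$, it follows that
\[
U_L=0,\qquad \ell_0X-\Lambda=G(\ell_0).
\]
Since the bound holds at every $s$, the line $(X,\Lambda)$ supports $G$ at $\ell_0$. This proves the payoff formulas.

Next consider any equilibrium with odds $\ell>0$ and $\ell X-\Lambda=G(\ell)$, and set $s=\ell$ in \eqref{eq:onestep}. If $\ell'>\ell$, the integrand is at most $\eta g^*(\ell)+\delta G(\ell)<G(\ell)$. If $\ell'\le\ell$, then \eqref{eq:child} applies and the integrand is at most $\phi_{q',\ell'}(\ell)\le G(\ell)$. All these inequalities must be equalities almost surely. Hence $(q',\ell')$ is a maximizer at $\ell$, the continuation satisfies $\ell'X'-\Lambda'=G(\ell')$, and the high type incurs no loss after a choice that the low type does not make.

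Along the low type's path, the quantity and odds $(q^n,\ell_n)$ after round $n$ therefore maximize \eqref{eq:R} at $\ell_{n-1}$. By \eqref{eq:progress}, the odds fall below $s_0$ within a bounded number of rounds, and they then fall to zero. At zero odds, $\Lambda=0$. This completes part~1.

\paragraph{Vanishing frictions.}
By \eqref{eq:progress}, $q^n\le q_L$, so $K_H(q^n)\ge K_H(q_L)$. Comparing $q^n$ with $q_L$ in \eqref{eq:R} gives $\ell_{n-1}(q_L-q^n)\ge K_L(q^n)$. Hence $q_L-q^n\le\ell_{n-1}/\kappa$, and \eqref{eq:mimic} implies
\[
X\le\frac{\eta}{\kappa}\,\E_L\sum_{n\ge0}\ell_n.
\]
If $\Pi^e>\Pi^p$, convexity gives $g^*(s)\le-\beta s$ on $[0,\ell_0]$, where $\beta=-g^*(\ell_0)/\ell_0>0$. By \eqref{eq:progress}, $\ell_n\le(1-\beta/\bar K)\ell_{n-1}$. So the sum is at most $\ell_0\bar K/\beta$.

If $\Pi^e=\Pi^p$, then $\ell_0=\ell^*$, and $g^*(s)\le-\beta\min\{s,\ell^*-s\}$ on $[0,\ell^*]$ for some $\beta>0$. Since $G\ge\eta m$ and $m(\ell^*)>0$, the first round lowers the odds by at least $\eta m(\ell^*)/\bar K$. The distance $\ell^*-\ell_n$ then grows by a factor of at least $1+\beta/\bar K$ per round until $\ell_n\le\ell^*/2$. After that, $\ell_n$ falls geometrically. The sum is therefore $O(\log(1/\eta))$. Part~2 follows because $G(\ell_0)$ and $\Lambda$ are nonnegative and add up to $\ell_0X$.

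If $\Pi^e<\Pi^p$, then $G(\ell_0)>g^*(\ell_0)>0$. So profit exceeds $\Pi^p$, and $X\ge G(\ell_0)/\ell_0>(\Pi^p-\Pi^e)/\mu$. Part~3 follows from \eqref{eq:mimic}.

\paragraph{Existence.}
This step uses neither adverse selection nor $q_L<q_H$. Changing the standing price only shifts payoffs, so normalize it to zero. States $z$ and menus $\mathcal C$ then lie in compact sets. Let $F$ be a cube of payoff vectors $(U_L,U_H,\Pi)$, large enough that one round followed by a continuation in $F$ yields a vector in $F$.

Let $E$ map states to nonempty convex subsets of $F$ and have a closed graph. Define $D_E(z,\mathcal C)$ as the set of payoff vectors generated by three objects: a posterior after each option, satisfying Bayes' rule where it applies; a continuation vector from $E$ after each option; and an optimal mixed choice for each type. This correspondence has a closed graph. It is also nonempty. To see this, force each type to give every option probability at least $\varepsilon$, which makes posteriors continuous in the choices. Apply Kakutani's theorem to choices and continuation vectors, and let $\varepsilon\to0$.

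The function
\[
v_E(z)=\sup_{\mathcal C}\ \min\{\Pi:(U_L,U_H,\Pi)\in D_E(z,\mathcal C)\}
\]
is lower semicontinuous. Let $\Psi E(z)$ be the convex hull of the vectors in $\bigcup_{\mathcal C}D_E(z,\mathcal C)$ with $\Pi\ge v_E(z)$. The union is compact and its most profitable vector qualifies. So $\Psi E$ is nonempty and convex valued, with a closed graph. The operator $\Psi$ is monotone. Its iterates $E_n$ starting from $F$ thus decrease to a nonempty limit $E_\infty$. Compactness gives $D_{E_\infty}=\bigcap_nD_{E_n}$ and $v_{E_\infty}=\sup_nv_{E_n}$. With Carath\'eodory's theorem, this yields $E_\infty\subseteq\Psi E_\infty$.

Now construct strategies that track a promised vector in $E_\infty$. The public signal selects among the menus and responses that generate it. Any other menu is followed by the response in $D_{E_\infty}$ that is worst for the principal. Compactness permits measurable selections. No one-round deviation is profitable. Prices grow at most linearly, so the one-shot deviation principle applies and the strategies form an equilibrium.
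\end{proof}

It remains to show how a guarantee for the continuation yields a guarantee for the current round.

\begin{lemma}\label{lem:secure}
Let $r\ge0$, and suppose the bound holds on $[0,r]$. Suppose also that for every maximizer $(q,t)$ at a point of $[0,r]$, the line $T_t$ is secured at all contracts with quantity $q$. Then every optimal line on $[0,r]$ is secured.
\end{lemma}

\begin{proof}
Let $(x,k)$ support $G$ at $s\le r$, and let $W_H-W_L=q_L-x$. In any equilibrium,
\begin{equation}\label{eq:excess}
B-\nu\cdot W-\nu_Lk\ \ge\ \nu_L(1+s)(U_L-W_L)+(\nu_H-s\nu_L)(U_H-W_H).
\end{equation}
For $\nu_L=0$ this says $B\ge U_H$. For $\nu_L>0$ it follows from the bound $\Lambda\ge k+s(X-x)$ and from $X-x=(U_L-W_L)-(U_H-W_H)$. The two coefficients on the right add up to one.

Let $e$ be the supremum of $B-\nu\cdot W-\nu_Lk$ over all optimal lines on $[0,r]$, states, equilibria, and vectors $W$ allowed in the definition of a secured line. By \eqref{eq:hold}, $e\le\bar K$. Suppose $e>0$, and take $\sigma\in(\delta e,e)$ and $\tau\in(0,K_H(q_L))$.

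Fix an optimal line $(x,k)=\phi_{q,t}$ at $s\le r$, a state $(R,\nu)$, and an equilibrium. It suffices to consider the smallest allowed $W$. Writing $T_t=(x',k')$, we have
\[
x=\eta(q_L-q)+\delta x',\qquad k=\eta[K_L(q)+tK_H(q)]+\delta k'.
\]
Let the principal offer two contracts. Contract $A$ has quantity $q$ and $u_L(A)=W_L+\sigma$. Contract $Z$ has quantity $q_H$ and $u_H(Z)=W_H+\sigma+\tau$. Each type $i$ can then obtain at least $W_i+\sigma$. Below I consider only types with positive probability.

\emph{The standing contract is not kept.} Suppose it is kept with positive probability, with posterior $\nu'$ and continuation payoffs $U'$. Since $u(R)\le W$, every type in the support of $\nu'$ has $U_i'\ge W_i+\sigma/\delta>W_i+e$. If $\nu_H'\ge s\nu_L'$, the right side of \eqref{eq:excess} is an average of $U_i'-W_i$ over types in the support. It exceeds $e$, a contradiction.

If instead $\ell'=\nu_H'/\nu_L'<s$, take an optimal line $(x_1,k_1)$ at $\ell'$. Convexity gives $x_1\le x$, so $(W_L,\,W_L+q_L-x_1)$ is allowed for this line. The right side of \eqref{eq:excess}, applied at $\ell'$, equals $U_L'-W_L>e$. This is again a contradiction.

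\emph{The low type chooses $A$.} By \eqref{eq:Z}, choosing $Z$ would give him at most $W_L-x+\sigma+\tau-K_H(q_L)<W_L+\sigma$.

\emph{Few high types choose $A$.} Let $W'=(u_L(A),\,u_L(A)+q_L-x')$. By \eqref{eq:progress}, $W'\ge u(A)$, and by construction
\begin{equation}\label{eq:promise}
\eta u_i(A)+\delta W_i'=W_i+\sigma\quad\text{for both types.}
\end{equation}
Suppose $A$ is chosen with positive probability, with posterior $\nu'$. Since $T_t$ is secured at $A$, the continuation shortfall satisfies $B'\le\nu'\cdot W'+\nu_L'k'$. If $\nu_H'>t\nu_L'$, the high type weakly prefers $A$ to $Z$, so \eqref{eq:promise} gives $U_H'>W_H'$. Also $U_L'\ge u_L(A)=W_L'$. Then \eqref{eq:excess} at $t$ contradicts the inequality for $B'$. So the mass $a$ of high types who choose $A$ is at most $t\nu_L$.

By \eqref{eq:promise}, the types who choose $A$ contribute at most
\[
\nu_L(W_L+\sigma)+a(W_H+\sigma)+\eta[\nu_LK_L(q)+aK_H(q)]+\delta\nu_Lk'
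\]
to the shortfall. The last two terms add up to at most $\nu_Lk$. By \eqref{eq:hold}, the remaining high types contribute at most $(\nu_H-a)u_H(Z)$. The deviation thus shows that $B\le\nu\cdot W+\nu_Lk+\sigma+\tau$. Hence $e\le\sigma+\tau$, which is false for small $\tau$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:impasse}}

\begin{proof}
I first show that the slope of $G$ falls slowly along the path. If $(q,t)$ is a maximizer at $s>0$, its line supports $G$ at $s$, so $G_-'(s)\le\eta q_L+G_+'(t)$. By \eqref{eq:progress}, maximizers at points just above $s$ also have $t<s$. Applying the same inequality at those points gives $G_+'(s)\le\eta q_L+G_-'(s)$. Hence
\[
G_+'(\ell_{n-1})-G_+'(\ell_n)\le2\eta q_L.
\]

Let $b_0>0$ be the right derivative of $g^*$ at $\ell^*$, and fix a small $\varepsilon'\in(0,\varepsilon)$ with $\varepsilon'<\min\{\ell^*,\ell_0-\ell^*\}$. Part~2 of Theorem~\ref{thm:adverse} gives $G(\ell^*)\to0$ as $\eta\to0$. By convexity,
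\[
G_+'(\ell^*-\varepsilon')\le\frac{G(\ell^*)}{\varepsilon'}=o(1),\qquad
G_+'(\ell^*+\varepsilon')\ge\frac{g^*(\ell^*+\varepsilon')-G(\ell^*)}{\varepsilon'}\ge b_0-o(1).
\]
The odds therefore spend at least $(b_0-o(1))/(2\eta q_L)$ rounds within $\varepsilon'$ of $\ell^*$.

The function $g(\cdot,\ell^*)$ is strictly concave. So for $\varepsilon'$ small, $g^*(s)-g(q,s)$ is bounded away from zero when $|s-\ell^*|\le\varepsilon'$ and $|q-q^*|\ge\varepsilon$. By \eqref{eq:progress}, each such round lowers the odds by an amount bounded away from zero. The number of such rounds is thus bounded independently of $\eta$, and any $b\in(0,b_0/(2q_L))$ works.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:advantageous}}

\begin{proof}
I construct equilibria that hold the principal to her profit from the standing contract and then use them as threats.

\paragraph{Known types.}
When the belief puts probability one on type $i$, use the following equilibrium. The belief never changes. If the standing quantity is $q_i$, the principal makes no offer. Otherwise, she offers $q_i$ at the price that leaves type $i$'s utility unchanged. Type $i$ picks an option that maximizes $u_i$, breaking ties toward quantity $q_i$, and the other type best responds. At a contract with quantity $q_i$, each type's continuation payoff is his utility from that contract.

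\paragraph{Every menu has an unprofitable option.}
Fix a belief $\nu$ with full support. I claim that there is $\gamma>0$ with the following property. For any finite set of options, let $\bar u_i$ be type $i$'s highest utility among them. Then there are an option $A$ and a vector $\hat W\ge\bar u$ with $\hat W_H-\hat W_L\in[q_L,q_H]$ such that
\begin{equation}\label{eq:gamma}
h(A)-\nu\cdot\hat W\ge\gamma.
\end{equation}
Let $A_1$ and $A_2$ attain $\bar u_L$ and $\bar u_H$, with quantities $q^1$ and $q^2$. Put $d=\bar u_H-\bar u_L$, so that $q^1\le d\le q^2$.

If $d\le q_L$, take $\hat W=(\bar u_L,\bar u_L+q_L)$. By \eqref{eq:identity},
\[
h(A_1)-\nu\cdot\hat W=\nu_LK_L(q^1)+\nu_H[K_H(q^1)-(q_L-q^1)]\ge\nu_HK_H(q_L).
\]
If $d\ge q_H$, take $\hat W=(\bar u_H-q_H,\bar u_H)$. Similarly,
\[
h(A_2)-\nu\cdot\hat W=\nu_HK_H(q^2)+\nu_L[K_L(q^2)-(q^2-q_H)]\ge\nu_LK_L(q_H).
\]
Otherwise take $\hat W=\bar u$. Then
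\begin{align*}
h(A_1)-\nu\cdot\bar u&=\nu_LK_L(q^1)+\nu_H[K_H(q^1)-(d-q^1)],\\
h(A_2)-\nu\cdot\bar u&=\nu_HK_H(q^2)+\nu_L[K_L(q^2)-(q^2-d)].
\end{align*}
By \eqref{eq:identity}, the average of these expressions with weights $\nu_L$ and $\nu_H$ is
\[
\nu_LK_L(q^1)+\nu_HK_H(q^2)+\nu_L\nu_H\int_{q^1}^{q^2}[c_L'(z)-c_H'(z)]\,dz.
\]
All three terms are nonnegative. The first two vanish together only at $(q^1,q^2)=(q_L,q_H)$, where the third is positive. The sum therefore has a positive minimum on $\{0\le q^1\le q^2\le\bar q\}$, which proves the claim.

\paragraph{Standstills and settlements.}
Let $\eta\le\gamma/(\bar K+\bar q)$. At each state $(R,\nu)$, define two kinds of play.

In a \emph{standstill}, the principal makes no offer and the standstill continues. Payoffs are $u(R)$, and the shortfall is $h(R)$.

A \emph{settlement at $W$} is defined for $W\ge u(R)$ with $W_H-W_L\in[q_L,q_H]$ and $\nu\cdot W\le h(R)$. The principal offers each type $i$ quantity $q_i$ with utility $W_i$. Each type takes his contract, and known-type play follows. Keeping $R$ leads to a standstill at belief $\nu$. The restrictions on $W$ make these choices optimal, and the shortfall is $\nu\cdot W\le h(R)$.

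In either kind of play, suppose the principal deviates to another menu. Among the options, including $R$, let $A$ maximize $h$. Then $A$ satisfies \eqref{eq:gamma}. Add the constant $h(A)-\nu\cdot\hat W$ to both coordinates of $\hat W$ and call the result $W$. Thus $W_i\ge\bar u_i+\gamma$ and $\nu\cdot W=h(A)$. Both types choose $A$, and a settlement at $W$ follows. Any other choice leads to a standstill. The belief remains $\nu$ in every case.

The vector $W-u(A)$ has $\nu$-average at most $\bar K$, and its coordinates differ by at most $\bar q$. So choosing $A$ gives type $i$
\[
W_i-\eta[W_i-u_i(A)]\ge\bar u_i+\gamma-\eta(\bar K+\bar q)\ge\bar u_i,
\]
while any other option gives at most $\bar u_i$. The principal's shortfall is $\eta h(A)+\delta\,\nu\cdot W=h(A)\ge h(R)$, so her deviation is unprofitable. By the one-shot deviation principle, all standstills and settlements are equilibria. The standstill at $R_0$ proves part~1.

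\paragraph{The range of profits.}
Let $q^c\le q_L$ attain $\Pi^c$. Given $\pi\in[0,\Pi^c)$, choose $\varepsilon\in(0,1)$ such that
\[
\rho:=\Pi^c-\mu\varepsilon K_H(q^c)-\pi\ge0.
\]
In the first round, the principal offers $A$ with quantity $q^c$ and $u_L(A)=\rho$, and $Z$ with quantity $q_H$ and $u_H(Z)=u_H(A)$. The low type takes $A$. The high type takes $A$ with probability $\varepsilon$ and $Z$ otherwise.

The posterior after $A$ has full support, and a standstill follows. Known-type play follows $Z$, and a standstill at the prior follows a refusal. Deviations by the principal are met as above and earn at most zero. If $\eta$ is small enough for both the prior and the posterior after $A$, this is an equilibrium with profit $\pi$.

Finally, profit is nonnegative in any equilibrium by \eqref{eq:hold}. With $y=\E_L\tilde q$, we have $U_L\ge0$, $U_H\ge y$, and $\E_LS_L(\tilde q)\le S_L(y)$. So profit is at most $\Pi^c$.
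\end{proof}

\subsection{Proof of Proposition~\ref{prop:severe}}

\begin{proof}
Equilibria exist by the argument in the proof of Theorem~\ref{thm:adverse}. Each type can copy the other, so $\E_L\tilde q\le U_H-U_L\le\E_H\tilde q$. If $q_H<q_L$, one type's mean quantity is therefore at least $(q_L-q_H)/2$ from his efficient quantity. The loss is then at least $\min\{\mu,1-\mu\}\kappa(q_L-q_H)^2/4$.

If $q_H=q_L$, the pooling profit equals $\Pi^e$ at $q_L$ and has derivative $-\mu$ there. So $\Pi^p>\Pi^e$. Take an equilibrium that ignores the first public signal. If its profit is below $\Pi^p$, modify it as follows. The principal first offers the best pooling contract, both types accept, and any continuation equilibrium follows. A refusal leads to known-type play for $H$, in which both types get zero. Other menus are met as in the original equilibrium. By \eqref{eq:hold}, accepting is optimal and the principal earns at least $\Pi^p$, so this is an equilibrium.

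Some equilibrium therefore has profit at least $\Pi^p$. By \eqref{eq:account}, it has $X\ge(\Pi^p-\Pi^e)/\mu$, and \eqref{eq:mimic} bounds its loss away from zero.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Abreu et~al.(1990)]{aps} Abreu, D., D. Pearce, and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.
\bibitem[Ausubel and Deneckere(1989)]{ausubel} Ausubel, L., and R. Deneckere (1989). Reputation in bargaining and durable goods monopoly. \emph{Econometrica} 57, 511--531.
\bibitem[Coase(1972)]{coase} Coase, R. (1972). Durability and monopoly. \emph{Journal of Law and Economics} 15, 143--149.
\bibitem[Deneckere and Liang(2006)]{deneckere} Deneckere, R., and M.-Y. Liang (2006). Bargaining with interdependent values. \emph{Econometrica} 74, 1309--1364.
\bibitem[Dewatripont(1989)]{dewatripont} Dewatripont, M. (1989). Renegotiation and information revelation over time: The case of optimal labor contracts. \emph{Quarterly Journal of Economics} 104, 589--619.
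\bibitem[Evans(1989)]{evans} Evans, R. (1989). Sequential bargaining with correlated values. \emph{Review of Economic Studies} 56, 499--510.
\bibitem[Fudenberg et~al.(1985)]{flt} Fudenberg, D., D. Levine, and J. Tirole (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In A. Roth (ed.), \emph{Game-Theoretic Models of Bargaining}. Cambridge University Press.
\bibitem[Gerardi et~al.(2022)]{gerardi} Gerardi, D., L. Maestri, and I. Monz\'on (2022). Bargaining over a divisible good in the market for lemons. \emph{American Economic Review} 112, 1591--1620.
\bibitem[Gretschko and Wambach(2017)]{gretschko} Gretschko, V., and A. Wambach (2017). Contract (re-)negotiation with private and common values. ZEW Discussion Paper 17-056.
\bibitem[Gul et~al.(1986)]{gsw} Gul, F., H. Sonnenschein, and R. Wilson (1986). Foundations of dynamic monopoly and the Coase conjecture. \emph{Journal of Economic Theory} 39, 155--190.
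\bibitem[Harris et~al.(1995)]{hrr} Harris, C., P. Reny, and A. Robson (1995). The existence of subgame-perfect equilibrium in continuous games with almost perfect information: A case for public randomization. \emph{Econometrica} 63, 507--544.
\bibitem[Hart and Tirole(1988)]{harttirole} Hart, O., and J. Tirole (1988). Contract renegotiation and Coasian dynamics. \emph{Review of Economic Studies} 55, 509--540.
\bibitem[Jullien(2000)]{jullien} Jullien, B. (2000). Participation constraints in adverse selection models. \emph{Journal of Economic Theory} 93, 1--47.
\bibitem[Laffont and Tirole(1990)]{laffonttirole} Laffont, J.-J., and J. Tirole (1990). Adverse selection and renegotiation in procurement. \emph{Review of Economic Studies} 57, 597--625.
\bibitem[Maestri(2017)]{maestri} Maestri, L. (2017). Dynamic contracting under adverse selection and renegotiation. \emph{Journal of Economic Theory} 171, 136--173.
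\bibitem[M\"akimattila and Shirakawa(2026)]{delegation} M\"akimattila, M., and R. Shirakawa (2026). Coasian delegation. arXiv:2612.37876.
\bibitem[Shaked and Sutton(1984)]{shaked} Shaked, A., and J. Sutton (1984). Involuntary unemployment as a perfect equilibrium in a bargaining model. \emph{Econometrica} 52, 1351--1364.
\bibitem[Simon and Zame(1990)]{simonzame} Simon, L., and W. Zame (1990). Discontinuous games and endogenous sharing rules. \emph{Econometrica} 58, 861--872.
\bibitem[Strulovici(2017)]{strulovici} Strulovici, B. (2017). Contract negotiation and the Coase conjecture: A strategic foundation for renegotiation-proof contracts. \emph{Econometrica} 85, 585--616.
\bibitem[Vincent(1989)]{vincent} Vincent, D. (1989). Bargaining with common values. \emph{Journal of Economic Theory} 48, 47--62.
\end{thebibliography}

\end{document}
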